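\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ez}{\mathrm{E}_0}

\begin{document}
\begin{center}
\large{\textbf{Adaptive Supremum Norm Posterior Contraction at Every Anisotropic Smoothness: Wavelet Spike-and-Slab and Unknown Designs}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study regression on $[0,1]^d$ with unknown error variance and a spike-and-slab prior on tensor product wavelet coefficients. Yoo, Rivoirard and Rousseau treated nearly uniform designs, with harmonic mean smoothness above $d/2$ and limited anisotropy, and suggested that a lower limit of adaptation might be intrinsic. We show that it is not. With a longer truncation, the posterior contracts in supremum norm at the exact minimax rate for every anisotropic smoothness, and for every mixed partial derivative that can be estimated at all. The design may have an unknown density bounded away from zero and infinity. For $d=1$ nothing more is needed. For $d\geq2$, the result for the regression function holds if the density has modulus of continuity $\log^{-b}(1/t)$ with $b>d-1$, and it can fail for every $b<d-1$. The proof shows that a posterior draw is a quasi-minimizer of an $\ell_0$-penalized criterion, and develops a regularity theory for such quasi-minimizers.
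\end{abstract}

\noindent\textbf{Keywords:} Supremum norm, Adaptive posterior contraction, Spike-and-slab, Anisotropic smoothness, Hyperbolic cross, Random design, Quasi-minimizer.\\

\noindent\textbf{MSC2020 classifications:} Primary 62G08; secondary 62G05, 62G20

\section{Introduction}
Suppose that we observe $\mathcal D_n=\{(X_i,Y_i):i\leq n\}$ from the model
\begin{align}\label{eq:model}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dotsc,n,
\end{align}
where $X_i\in[0,1]^d$, and the errors are i.i.d.\ $\mathrm N(0,\sigma^2)$ with $\sigma$ unknown and independent of the design. We want to recover $f$ and its mixed partial derivatives in supremum norm. The smoothness $\alpha=(\alpha_1,\dotsc,\alpha_d)$ of $f$ is unknown and may differ between directions.

Posterior contraction in supremum norm was first studied without adaptation, by Gin\'e and Nickl \cite{GN}, Castillo \cite{C14} and, for anisotropic regression, Yoo and Ghosal \cite{YG}. Hoffmann et al.\ \cite{HRS} proved that wavelet spike-and-slab priors adapt at the exact rate in the white noise model. Yoo, Rivoirard and Rousseau \cite{YRR} carried this to \eqref{eq:model} by comparing the posterior with a white noise posterior. For the derivative of order $r$, their theorem needs a nearly uniform design and
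\begin{align}\label{eq:old}
\alpha_l>\frac{2(r_l+1)\alpha^*d}{2\alpha^*+d},\qquad l=1,\dotsc,d,
\end{align}
where $\alpha^*$ is the harmonic mean of $\alpha$. This forces $\alpha^*>d/2$ and excludes strong anisotropy. They conjectured that such lower limits are unlikely to be artefacts of the proofs.

The limit persists in later work on these priors. For univariate density estimation, Naulet \cite{N} obtained the exact rate above smoothness $1/2$, and lost a factor $\log n$ below it. For univariate regression with known variance and suitably regular fixed designs, Ro\v ckov\'a and Rousseau \cite{RR} obtained locally adaptive rates for Haar spike-and-slab priors above smoothness $1/2$. They reached lower smoothness with a different prior, on piecewise constant functions. The rates of Castillo and Ro\v ckov\'a \cite{CR} for Bayesian CART carry a logarithmic loss. We know of no adaptive result for anisotropic regression beyond \cite{YRR}.

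In this paper we keep the prior of \cite{YRR} and only lengthen its truncation. Theorem \ref{th:main} replaces \eqref{eq:old} by $\sum_lr_l/\alpha_l<1$, which is necessary for uniform consistency and is no restriction when $r=0$. The rates are exact, and the design density is unknown and need not be close to uniform. One would also like to assume nothing about this density except upper and lower bounds. We prove that this is possible for $d=1$. Theorem \ref{th:neg} shows that it is impossible for $d\geq2$, and the two theorems together identify the critical modulus of continuity.

Our proof makes no comparison with white noise. We first show that a posterior draw cannot be improved by more than a constant factor by changing any set of its coefficients. This is a discrete form of the quasi-minima of Giaquinta and Giusti \cite{GG}. Local perturbations have been used to bound least squares estimators in supremum norm by Schmidt-Hieber and Zamolodtchikov \cite{SZ} and Peng \cite{P}. Next, we replace the empirical design measure by its density, using that a posterior draw depends only weakly on each design point. The idea comes from differential privacy: posterior sampling is private \cite{Dim,WFS}, and private outputs generalize \cite{Dw}. The rest is deterministic, and combines Widman's hole-filling device \cite{W} with an induction over sets of coordinates. That thresholding in a tensor product basis adapts to anisotropy is known from Neumann \cite{Neu}.

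Section \ref{sec:not} fixes notation and Section \ref{sec:prior} gives the prior and assumptions. The main theorem is in Section \ref{sec:result}, and the negative result in Section \ref{sec:neg}. Section \ref{sec:proof} contains the proofs. The design estimates and the regularity theory are collected in Section \ref{sec:tech}.

\section{Notations}\label{sec:not}
For $j,s\in\mathbb N_0^d$ we write $|j|=\sum_lj_l$ and $s\cdot j=\sum_ls_lj_l$. Inequalities between vectors are coordinatewise, and $D^s=\partial_1^{s_1}\cdots\partial_d^{s_d}$. For a set, $|\cdot|$ is its cardinality or, for an interval, its length. The inner product and norm of $L_2(\nu)$ are $\ip\cdot\cdot_\nu$ and $\|\cdot\|_\nu$. We use the subscript $n$ for the empirical measure $P_n$ of the design, and $g$ for $g(x)dx$. For Lebesgue measure we write $\ip\cdot\cdot$ and $\|\cdot\|_2$. Functions are identified with their values at the design points in expressions such as $\ip{Y-f}{u}_n$.

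The constants $c,C$, and those in $\lesssim$ and $\asymp$, do not depend on $n$ or $f_0$, and $n$ is always large enough. Let $\mathbb P$ be the joint law of the data and one posterior draw $(f,\sigma)$, so that $\mathbb P(\cdot)=\Ez\Pi(\cdot|\mathcal D_n)$. An event holds \emph{with high probability} (w.h.p.) if its $\mathbb P$-probability is at least $1-n^{-\xi}$ for some constant $\xi>0$. We put
\[
\lambda_n=\sqrt{\log n/n},\qquad\delta_n=\exp\{-(\log n)^{2/3}/3\}.
\]
Note that $n^{-c}\ll\delta_n\ll(\log n)^{-C}$ for all $c,C>0$.

\section{Wavelet series with spike-and-slab prior}\label{sec:prior}
Fix an integer $\eta\geq1$ and a sufficiently regular Cohen--Daubechies--Vial basis $\{\psi_{jk}\}$ of $L_2[0,1]$, see \cite{CDV}. We number the levels so that $j=0$ holds the father wavelets. The span $\mathcal V_m$ of the levels $j\leq m$ also has an orthonormal basis of scaling functions $\varphi_{mk}$. We use the following standard properties.
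\begin{itemize}
\item[(W1)] The functions $\psi_{jk},\varphi_{jk}$ are $C^\eta$, with $s$th derivatives $O(2^{j(s+1/2)})$ for $s\leq\eta$. Each vanishes outside an interval of length $O(2^{-j})$, which we call its support. An interval of length $2^{-j}$ meets $O(1)$ supports of level $j$.
\item[(W2)] For $j\geq1$, $\psi_{jk}$ is orthogonal to polynomials of degree below $\eta$. Away from the boundary these functions are dilates and translates of one mother wavelet.
\end{itemize}
For $\mu=(j,k)$ with $j\in\mathbb N_0^d$, put $\psi_\mu(x)=\prod_l\psi_{j_lk_l}(x_l)$. By (W1), (W2) and integration by parts, for $s_l\leq\eta$,
\begin{align}\label{eq:wav}
\Big\|\sum_k|D^s\psi_{jk}|\Big\|_\infty\lesssim2^{s\cdot j+|j|/2},\qquad|\ip u{\psi_{jk}}|\lesssim2^{-s\cdot j-|j|/2}\|D^su\|_\infty,
\end{align}
where the second bound requires $s_l=0$ whenever $j_l=0$. For an index set $W$, let $V_W$ be the span of $\{\psi_\mu:\mu\in W\}$, and $u_W$ the $L_2$-projection of $u$ on $V_W$. Let $S(u)=\{\mu:\ip u{\psi_\mu}\neq0\}$.

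Let $L$ be the largest integer with $2^L\leq n\delta_n^3$. We truncate at the hyperbolic cross $\Lambda=\{(j,k):|j|\leq L\}$, so that $|\Lambda|\lesssim2^LL^{d-1}\leq n\delta_n^2$. Put $\Lambda_0=\{(j,k):j=0\}$. The prior is
\begin{align}\label{eq:prior}
f=\sum_{\mu\in\Lambda}\theta_\mu\psi_\mu,\qquad\theta_\mu\sim(1-\omega_\mu)\delta_0+\omega_\mu p,\qquad\sigma\sim\pi_\sigma,
\end{align}
with all variables independent. The slab density $p$ is bounded, and bounded away from zero on $[-R_0,R_0]$. The density $\pi_\sigma$ is positive and continuous on $(0,\infty)$. We take $\omega_\mu=1$ on $\Lambda_0$ and, for some $\beta,\gamma>0$,
\begin{align}\label{eq:weights}
n^{-\beta}\leq\omega_\mu\leq1/2\quad(\mu\notin\Lambda_0),\qquad\sum_{\mu\notin\Lambda_0}\omega_\mu\leq n^{1/2-\gamma}.
\end{align}
The weights of \cite{YRR} satisfy \eqref{eq:weights}, and so does $\omega_\mu=1/n$. The prior depends on neither $\alpha$, $r$ nor the design.

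\begin{definition}[Anisotropic Besov ball]
For $\alpha\in(0,\eta]^d$, $\mathcal B^\alpha(R)$ is the set of continuous functions $f_0$ whose coefficients $\theta^0_{jk}=\ip{f_0}{\psi_{jk}}$ satisfy $|\theta^0_{jk}|\leq R\,2^{-|j|/2-\max_l\alpha_lj_l}$.
\end{definition}

\begin{remark}
Up to the radius, $\mathcal B^\alpha(R)$ contains the classical anisotropic H\"older ball. It also contains all functions that obey the approximation bound of order $\sum_l2^{-\alpha_lW_l}$ at all resolutions $W$, on which \cite{YRR} relies. For $d=1$ it is the ball of \cite{YRR}. For $d\geq2$, their Definition 3.1 asks instead for $|\theta^0_{jk}|\lesssim\prod_l2^{-\alpha_lj_l(1/d+1/(2\alpha^*))}$. Taken over all $j$, this is a mixed smoothness condition which does not imply their approximation bound. If $\alpha_l<\alpha^*$, it only gives a smoothness below $\alpha^*/d$ in $x_l$, and then no procedure attains their rate. We therefore read their theorem as a statement about anisotropic H\"older smoothness.
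\end{remark}

\begin{assumption}\label{as}
The data follow \eqref{eq:model} with $\sigma=\sigma_0>0$ and $f=f_0\in\mathcal B^\alpha(R)$, where $0<R\leq R_0-1/2$. For some $c_0>0$, one of the following holds.
\begin{itemize}
\item[(i)] The $X_i$ are i.i.d.\ with a density $g$ such that $c_0\leq g\leq1/c_0$.
\item[(ii)] $d=1$, the design is fixed, and $c_0|I|\leq P_n(I)\leq|I|/c_0$ for all intervals $I\subset[0,1]$ with $|I|\geq(\log n)^2/n$.
\end{itemize}
\end{assumption}
For $b>0$, we write $g\in\mathcal L_r^b(H)$ if, for all $s\leq r$,
\[
\|D^sg\|_\infty\leq H,\qquad|D^sg(x)-D^sg(y)|\leq H\log^{-b}(e/\|x-y\|_\infty).
\]
H\"older continuity of these derivatives, with any exponent, implies this for every $b$ and some $H$.

\section{Adaptive posterior contraction}\label{sec:result}
We begin with a crude consistency statement, which takes care of the unknown variance.

\begin{proposition}\label{prop:cons}
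Under Assumption \ref{as}, for each $\kappa>0$, w.h.p.\ $|\sigma_0^2/\sigma^2-1|\leq\kappa$ and $\|f-f_0\|_n\leq\kappa$.
\end{proposition}

Define the rates and the range of adaptation by
\begin{gather*}
\epsilon_n=(\log n/n)^{\frac{\alpha^*}{2\alpha^*+d}},\qquad\epsilon_{n,r}=\epsilon_n^{1-\sum_lr_l/\alpha_l},\\
\mathbb A_r(\varsigma)=\Big\{\alpha\in[\varsigma,\eta]^d:\sum_lr_l/\alpha_l\leq1-\varsigma\Big\}.
\end{gather*}
The number $\varsigma\in(0,1)$ is arbitrary. It only serves to make constants uniform in $\alpha$.

\begin{theorem}[Adaptive $L_\infty$-contraction]\label{th:main}
Let Assumption \ref{as} hold and use the prior \eqref{eq:prior}.

\noindent(a) Regression function. Suppose that $d=1$, or that $g\in\mathcal L_0^b(H)$ with $b>d-1$. Then there are $M,\xi>0$ such that, for all large $n$,
\[
\sup_{\alpha\in\mathbb A_0(\varsigma)}\sup_{f_0\in\mathcal B^\alpha(R)}\Ez\Pi\big(\|f-f_0\|_\infty>M\epsilon_n\,\big|\,\mathcal D_n\big)\leq n^{-\xi}.
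\]
(b) Mixed partial derivatives. Let $r\neq0$. Suppose that $d=1$, or that $g\in\mathcal L_r^b(H)$ with $b>d$. Then there are $M,\xi>0$ such that, for all large $n$,
\[
\sup_{\alpha\in\mathbb A_r(\varsigma)}\sup_{f_0\in\mathcal B^\alpha(R)}\Ez\Pi\big(\|D^rf-D^rf_0\|_\infty>M\epsilon_{n,r}\,\big|\,\mathcal D_n\big)\leq n^{-\xi}.
\]
The constants depend on the design only through $c_0$, $b$ and $H$.
\end{theorem}

\begin{remark}
The fixed designs of \cite{YRR} have discrepancy $O(1/n)$. For $d=1$ they satisfy Assumption \ref{as}(ii). For $d\geq2$ there are none, since the discrepancy is at least of order $(\log n)^{(d-1)/2}/n$ by Roth's theorem \cite{Roth}. Their uniform random design is the case $g=1$, which satisfies all our conditions.
\end{remark}

\subsection{Discussion on the range of adaptation}\label{sec:disc}
Neither the rates nor the range can be improved. Define real numbers $J_l$ by $2^{-\alpha_lJ_l}=\epsilon_n$. Then
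\begin{align}\label{eq:J}
\lambda_n2^{|J|/2}=\epsilon_n,\qquad\epsilon_n2^{r\cdot J}=\epsilon_{n,r}.
\end{align}
Take $j_l=\lceil J_l\rceil$ and a small $c>0$. Among the functions $c\lambda_n\psi_{jk}$, polynomially many have disjoint supports. They belong to $\mathcal B^\alpha(R)$, their mutual Kullback--Leibler divergences are $O(c^2\log n)$, and their $r$th derivatives are separated by a multiple of $\epsilon_{n,r}$. By Fano's lemma, no procedure has a faster rate than $\epsilon_{n,r}$. In particular, uniform consistency is impossible when $\sum_lr_l/\alpha_l\geq1$.

Some change in the truncation of \cite{YRR} is unavoidable. They keep $\sqrt{n/\log n}$ coefficients, which is fewer than $2^{|J|}$ when $\alpha^*<d/2$. The hyperbolic cross $\Lambda$ contains the box $j\leq J$ for every $\alpha$. Thus the limit \eqref{eq:old} comes from the truncation and the method of proof, and is not a property of spike-and-slab posteriors.

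\section{The regularity of the design density}\label{sec:neg}
It is natural to ask whether Theorem \ref{th:main} holds for all densities bounded away from zero and infinity, as it does for $d=1$. The answer is negative.

\begin{theorem}\label{th:neg}
Let $d\geq2$, $\alpha\in(0,\eta]^d$ and $0<R\leq R_0-1/2$, and use any prior of the form \eqref{eq:prior}.

\noindent(a) For each $0<b<d-1$ there are a density $g\in\mathcal L_0^b(2)$ with $1/2\leq g\leq2$, a constant $c>0$, and functions $f_{0,n}\in\mathcal B^\alpha(R)$ such that, under $f_{0,n}$ and along a subsequence of $n$,
\[
\Ez\Pi\big(\|f-f_{0,n}\|_\infty\leq\epsilon_n(\log n)^c\,\big|\,\mathcal D_n\big)\to0.
\]
(b) Let $r\neq0$, $r_d=0$ and $\sum_lr_l/\alpha_l<1$. Then the same holds for a H\"older continuous density $g$ and the event $\{\|D^rf-D^rf_{0,n}\|_\infty\leq n^c\epsilon_{n,r}\}$.
\end{theorem}

The mechanism is as follows. Suppose that $f_0$ oscillates with an amplitude just too small to be detected. A small oscillation of $g$ in phase with $f_0$ makes $gf_0$ correlate with wavelets on long thin rectangles, and the posterior selects them. About $(\log n)^{d-1}$ such rectangles of equal area can share a point while being otherwise almost disjoint. Their contributions add up at that point.

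For the regression function, the critical exponent is therefore exactly $b=d-1$. We leave the endpoint itself open. For derivatives, part (b) shows that the condition in Theorem \ref{th:main}(a) is not enough, but we do not claim that the condition in Theorem \ref{th:main}(b) is the weakest possible. Theorem \ref{th:neg} concerns the priors \eqref{eq:prior} and is not a minimax lower bound.

\section{Proofs}\label{sec:proof}
Throughout, $\Delta=f-f_0$. Let $(\psi_\mu)_{\mu\in\Gamma}$ be a finite orthonormal system, and $\nu$ a measure with $\|v\|_\nu\asymp\|v\|_2$ on $V_\Gamma$. For $W\subset\Gamma$ put $[u]_W=(\sum_{\mu\in W}\ip u{\psi_\mu}_\nu^2)^{1/2}$. By duality, and by testing $v$ against itself,
\begin{align}\label{eq:bessel}
[u]_W\lesssim\|u\|_\nu\quad(u\in L_2(\nu)),\qquad\|v\|_2\lesssim[v]_W\quad(v\in V_W).
\end{align}
The same bounds hold for any orthonormal family in $V_\Gamma$.

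\begin{definition}
Let $\Gamma_0\subset\Gamma$, $Q\geq1$ and $\lambda\geq0$. A function $f\in V_\Gamma$ is a \emph{quasi-minimizer} for $(\nu,F)$ if
\begin{itemize}
\item[(Q1)] $|\ip{f-F}{\psi_\mu}_\nu|\leq Q\lambda$ for all $\mu\in\Gamma$;
\item[(Q2)] for all $T\subset S(f)\setminus\Gamma_0$, $U\subset\Gamma\setminus T$ and $w\in V_U$,
\[
\lambda\sqrt{|T|}\leq Q\big(\lambda\sqrt{|U|}+[f-f_T-w-F]_{T\cup U}\big).
\]
\end{itemize}
Unless stated otherwise, $(\Gamma,\Gamma_0,\lambda)=(\Lambda,\Lambda_0,\lambda_n)$ and $Q$ is a constant.
\end{definition}
Condition (Q2) says that many coefficients cannot be deleted, and a few others refitted, without leaving a large residual. For a reference function $f_*=\sum_{\mu\in\Gamma}\theta^*_\mu\psi_\mu$, put $\tau_\mu=\lambda$ on $\Gamma_0$ and $\tau_\mu=\min(\lambda,|\theta^*_\mu|)$ elsewhere. For wavelet systems put
\[
\tau_j=\max_k\tau_{jk},\qquad\mathcal R_r=\sum_j2^{r\cdot j+|j|/2}\tau_j.
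\]
In this section $f_*=(f_0)_\Lambda$. By Lemma \ref{lem:sums}, $\|f_0-f_*\|_\infty\leq n^{-c}\epsilon_n$.

\subsection{Proof of main results up to Section \ref{sec:disc}}
\begin{proof}[Proof of Proposition \ref{prop:cons}]
Condition on the design. The space $V_\Lambda+\mathbb Rf_0$ has dimension $o(n)$. By chi-square tail bounds, w.h.p.\ $\|\varepsilon\|_n^2=\sigma_0^2+o(1)$ and $|\ip\varepsilon\Delta_n|\leq o(1)\|\Delta\|_n$ for all $f$. Hence $\|Y-f\|_n^2=(1+o(1))(\sigma_0^2+\|\Delta\|_n^2)$, uniformly in $f$.

Outside the event of the proposition, the normalized log-likelihood $-\log\sigma-\|Y-f\|_n^2/(2\sigma^2)$ is therefore at most $-\log\sigma_0-1/2-c$, for some $c=c(\kappa)>0$. On the set where $\max_{\mu\in\Lambda}|\theta_\mu-\theta_\mu^0|\leq1/n$ and $|\sigma-\sigma_0|\leq1/n$, it equals $-\log\sigma_0-1/2+o(1)$. This set has prior mass at least $n^{-C|\Lambda|}=e^{-o(n)}$. The posterior probability of the complement of the event is thus at most $e^{-cn/2}$.
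\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{The case $d=1$.} By Lemmas \ref{lem:design} and \ref{lem:qm}, w.h.p.\ Lemma \ref{lem:uni} applies with $\nu=P_n$ and $F=f_0$. The distance from $f_0$ to $\mathcal V_m$ is $O(2^{-\alpha m})$, so the level $m$ in that lemma is at most $J+C$. Hence $\|\Delta\|_\infty\lesssim\epsilon_n$, and $f\in\mathcal V_{m'}$ with $m'=\lceil J+C\rceil$. Let $f'$ be the projection of $f_0$ on $\mathcal V_{m'}$. By (W1),
\[
\|D^r(f-f')\|_\infty\lesssim2^{rm'}\|f-f'\|_\infty\lesssim\epsilon_{n,r}.
\]
Also $\|D^r(f'-f_0)\|_\infty\lesssim2^{-(\alpha-r)m'}\lesssim\epsilon_{n,r}$ by \eqref{eq:wav}. This proves (a) and (b).

\emph{Part (a) for $d\geq2$.} By Lemma \ref{lem:rough}, w.h.p.\ $\|\Delta\|_\infty\leq\delta_n^{1/2}$. By Lemma \ref{lem:transfer} with $r=0$, w.h.p.\ $f$ is a quasi-minimizer for $(g,F)$, where $\|F-f_0\|_\infty\lesssim\delta_n^{1/2}(\log n)\|\Delta\|_\infty$. Lemma \ref{lem:multi} gives
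\[
\|\Delta\|_\infty\lesssim\mathcal R_0+L^d\|f_0-f_*\|_\infty+L^d\delta_n^{1/2}(\log n)\|\Delta\|_\infty.
\]
The last term is absorbed on the left, and the others are $O(\epsilon_n)$ by Lemma \ref{lem:sums}.

\emph{Part (b) for $d\geq2$.} For $h\in(0,1]^d$, put $h^s=\prod_lh_l^{s_l}$ and
\begin{align}\label{eq:hnorm}
\|u\|_h=\sum_{s\leq r}\frac{h^s}{s_1!\cdots s_d!}\|D^su\|_\infty.
\end{align}
We use $h_l=2^{-J_l}/\Theta$ with $\Theta\geq1$. Then $\|f_0-f_*\|_h\lesssim n^{-c}\epsilon_n$ by Lemma \ref{lem:sums}. We claim that
\begin{align}\label{eq:boot}
\|\Delta\|_h\leq\epsilon_n^{3/4}\text{ w.h.p.}\quad\Longrightarrow\quad\|\Delta\|_h\lesssim\epsilon_n\text{ w.h.p.}
\end{align}
Indeed, Lemma \ref{lem:transfer} provides $F$ with $\|F-f_0\|_h\lesssim\epsilon_n^{3/2}\log n$. Apply Lemma \ref{lem:multi} to each $s\leq r$. Since $h^s\leq h^{s'}$ for $s'\leq s$, and $h^s\mathcal R_s\lesssim\epsilon_n$,
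\[
h^s\|D^s(f-f_*)\|_\infty\lesssim\epsilon_n+L^d\|F-f_*\|_h\lesssim\epsilon_n.
\]
This proves \eqref{eq:boot}.

By \eqref{eq:wav}, $\|D^sv\|_\infty\lesssim n^{|s|}\|v\|_\infty$ on $V_\Lambda$. So part (a) gives $\|\Delta\|_h\lesssim\epsilon_n$ w.h.p.\ for $\Theta=n$. Replacing $\Theta$ by $\max(1,\Theta\epsilon_n^{1/(5|r|)})$ multiplies the norm by at most $\epsilon_n^{-1/5}$. Thus \eqref{eq:boot} applies to the new value. Since $\epsilon_n\leq n^{-c}$, we reach $\Theta=1$ in a bounded number of steps. Then $\|D^r\Delta\|_\infty\lesssim2^{r\cdot J}\epsilon_n=\epsilon_{n,r}$.
\end{proof}

\subsection{Regression posterior to quasi-minimizer}
\begin{lemma}\label{lem:qm}
Under Assumption \ref{as}, w.h.p.\ $f$ is a quasi-minimizer for $(P_n,f_0)$. The constant $Q$ depends only on $c_0$, $\sigma_0$ and the prior.
\end{lemma}
\begin{proof}
Condition on a design for which $\|v\|_n\asymp\|v\|_2$ on $V_\Lambda$ (Lemma \ref{lem:design}). Fix a small $\kappa>0$, and call $\sigma$ good if $|\sigma_0^2/\sigma^2-1|\leq\kappa$. W.h.p.\ $\sigma$ is good, $\|\Delta\|_n\leq\kappa$ and $\max_\mu|\ip\varepsilon{\psi_\mu}_n|\lesssim\lambda_n$. On this event $\max_\mu|\theta_\mu|\leq R+C\kappa$.

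\emph{Proof of (Q1).} The quantity $z=\theta_\mu+\ip{Y-f}{\psi_\mu}_n/\|\psi_\mu\|_n^2$ does not depend on $\theta_\mu$. On the event above, $|z|\leq R_0-1/4$ if $\kappa$ is small. Given $\sigma$ and the other coefficients, the posterior of $\theta_\mu$ is proportional to its prior times $\exp\{-n\|\psi_\mu\|_n^2(\theta_\mu-z)^2/(2\sigma^2)\}$. If $\sigma$ is good and $|z|\leq R_0-1/4$, the normalizing constant is at least $cn^{-\beta-1/2}$. The conditional probability of $|\theta_\mu-z|>C\lambda_n$ is then at most $n^{-2}$, for large $C$. A union bound gives (Q1) w.h.p., with some constant $Q_1$.

\emph{Proof of (Q2).} Suppose that the preceding events hold, but that (Q2) fails for $(T,U,w)$ with a constant $Q\geq Q_1$. Put $W=T\cup U$ and $\tilde f=f-f_T-w$. Then
\begin{align}\label{eq:fail}
T\neq\emptyset,\qquad|U|\leq|T|/Q^2,\qquad[\tilde f-f_0]_W\leq\lambda_n\sqrt{|T|}/Q.
\end{align}
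By \eqref{eq:bessel} and (Q1), $\|f-\tilde f\|_2\lesssim\lambda_n\sqrt{|\Lambda|}=o(1)$. So the coefficients $\tilde\theta_\mu$ of $\tilde f$ are bounded by $R_0-1/4$.

Let $E_{T,U}$ be the event that $\sigma$ is good and that some $\tilde f\in V_\Lambda$ satisfies \eqref{eq:fail}, with coefficients bounded by $R_0-1/4$, zero on $T$ and equal to $\theta$ outside $W$. This event depends only on $(\theta_{W^c},\sigma)$. It suffices to bound the sum over $(T,U)$ of $\mathbb P(E_{T,U},\,T\subset S(f))$.

Let $P_W$ be the projection on $V_W$ for $\ip\cdot\cdot_n$. Given $(\theta_{W^c},\sigma)$, the likelihood of $\theta_W$ is proportional to
\[
\ell(\theta_W)=\exp\{-n\|P_W(Y-f)\|_n^2/(2\sigma^2)\}.
\]
For good $\sigma$ we have $\ell(\theta_W)\leq\exp\{-cn\|\theta_T-z_T\|^2\}$, for a vector $z$ that does not depend on $\theta_W$. The prior integral of $\ell$ over $\{T\subset S(f)\}$ is therefore at most $\prod_{\mu\in T}(C\omega_\mu n^{-1/2})$.

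For the normalizing constant, restrict to $\theta_T=0$ and $|\theta_\mu-\tilde\theta_\mu|\leq n^{-1/2}$ on $U$. This set has prior mass at least $2^{-|T|}(cn^{-\beta-1/2})^{|U|}$. On it, by \eqref{eq:fail},
\[
\sqrt n\|P_W(Y-f)\|_n\leq\sigma_0\chi+C\sqrt{|T|\log n}/Q,
\]
where $\chi^2=n\|P_W\varepsilon\|_n^2/\sigma_0^2$ is chi-square with $|W|\leq2|T|$ degrees of freedom. Use $(x+y)^2\leq(1+\kappa)x^2+(1+1/\kappa)y^2$. On $E_{T,U}$, the conditional posterior probability of $T\subset S(f)$ is then at most
\[
B_{T,U}=e^{(1+3\kappa)\chi^2/2}\prod_{\mu\in T}\big(Cn^{C_\kappa/Q^2}\omega_\mu n^{-1/2}\big).
\]
Being a probability, it is also at most $B_{T,U}^t$, where $t=1/(1+4\kappa)$. We have $\Ez e^{t(1+3\kappa)\chi^2/2}\leq C_\kappa^{|T|}$, and there are at most $n^{|T|/Q^2}$ choices of $U$. After enlarging $C_\kappa$, the required sum is at most
\[
\sum_{T\neq\emptyset}\prod_{\mu\in T}x_\mu\leq\exp\Big(\sum_{\mu\notin\Lambda_0}x_\mu\Big)-1,\qquad x_\mu=C_\kappa n^{C_\kappa/Q^2}(\omega_\mu n^{-1/2})^t.
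\]
By H\"older's inequality and \eqref{eq:weights}, $\sum_{\mu\notin\Lambda_0}(\omega_\mu n^{-1/2})^t\leq n^{1-t-\gamma t}$. Choose $\kappa$ so that this is at most $n^{-\gamma/2}$, and then $Q$ large. The sum is $O(n^{-\gamma/4})$.
\end{proof}

\begin{lemma}\label{lem:rough}
Let $d\geq2$. Under the conditions of Theorem \ref{th:main}(a), w.h.p.\ $\|\Delta\|_\infty\leq\delta_n^{1/2}$.
\end{lemma}
\begin{proof}
Define $Gv=\sum_{\mu\in\Lambda}\ip v{\psi_\mu}_g\psi_\mu$, and $G_n$ in the same way with $\ip\cdot\cdot_n$. By Lemma \ref{lem:design} and \eqref{eq:wav}, w.h.p.\ both have norm $O(L^d)$ for $\|\cdot\|_\infty$, and $G-G_n$ has norm at most $\delta_n$ on $(V_\Lambda,\|\cdot\|_2)$.

For $z\in V_\Lambda$, the solution $G^{-1}z\in V_\Lambda$ is a quasi-minimizer for $(g,z/g)$ with $\lambda=0$. Lemma \ref{lem:multi}, with zero reference function, gives $\|G^{-1}z\|_\infty\lesssim L^d\|z\|_\infty$. Thus $E=G^{-1}(G-G_n)$ has norm $O(L^{2d})$ for $\|\cdot\|_\infty$ and $O(\delta_n)$ for $\|\cdot\|_2$.

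Let $u=f-f_*$ and $z=G_nu$. By (Q1) in Lemma \ref{lem:qm},
\[
\|z\|_\infty\lesssim L^d\big(\lambda_n2^{L/2}+\|f_0-f_*\|_\infty\big)=o(\delta_n).
\]
In particular $\|u\|_2\leq1$. We have $u=G^{-1}z+Eu$. Iterate this $m=\lceil3(\log n)^{1/3}\rceil$ times, and use $\|v\|_\infty\leq\sqrt n\|v\|_2$ on $V_\Lambda$ for the remainder:
\[
\|u\|_\infty\leq m(CL^{2d})^m\delta_n+\sqrt n(C\delta_n)^m.
\]
Here $m(CL^{2d})^m=\delta_n^{-o(1)}$ and $\delta_n^m\leq1/n$, which proves the lemma.
\end{proof}

The next lemma removes the empirical measure. It needs no entropy bound, and this is why it works at low smoothness.

\begin{lemma}\label{lem:transfer}
Let $d\geq2$ and let Assumption \ref{as} hold with $\alpha\in\mathbb A_r(\varsigma)$. Let $h\in(0,1]^d$ and $\delta\leq\delta_n^{1/2}$ be nonrandom. Then w.h.p.\ the following implication holds. If $\|\Delta\|_h\leq\delta$, then $f$ is a quasi-minimizer for $(g,F)$, for some $F$ with $\|F-f_0\|_h\lesssim\delta(\log n)\|\Delta\|_h$.
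\end{lemma}
\begin{proof}
Condition on errors with $\max_i|\varepsilon_i|\leq\log n$. Let $\mathcal G$ be the set of $\vartheta=(f,\sigma)$ with $\|\Delta\|_h\leq\delta$ and $\sigma\geq\sigma_0/2$. We may assume that it has positive prior mass. Let $\mathbb P'$ be the law of $(X_1,\dotsc,X_n,\vartheta)$ when $\vartheta$ is drawn from the posterior conditioned on $\mathcal G$. For every event $E$, we have $\mathbb P(E\cap\mathcal G\,|\,\varepsilon)\leq\mathbb P'(E)$.

Put $\ell_i(x;\vartheta)=\exp\{(\varepsilon_i\Delta(x)-\Delta(x)^2/2)/\sigma^2\}$. Let $\Pi'$ be the prior restricted to $\mathcal G$ and weighted by $\sigma^{-n}\exp\{-\sum_i\varepsilon_i^2/(2\sigma^2)\}$. Then $\mathbb P'$ is
\[
\frac{\prod_ig(x_i)\ell_i(x_i;\vartheta)}{\int\prod_i\ell_i(x_i;\vartheta')\,d\Pi'(\vartheta')}\,dx_1\cdots dx_n\,d\Pi'(\vartheta).
\]
Given $\vartheta$ and the other design points, $X_i$ therefore has density $g\rho_i$, where
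\[
\rho_i(x)\propto\frac{\ell_i(x;\vartheta)}{\int\ell_i(x;\vartheta')\,d\Pi_i(\vartheta')}
\]
for a probability measure $\Pi_i$ on $\mathcal G$ that does not depend on $x$.

By Leibniz's rule, the norm \eqref{eq:hnorm} is submultiplicative, and $\|1\|_h=1$. The exponential series gives $\|\ell_i-1\|_h\lesssim\delta\log n=o(1)$ on $\mathcal G$. A bound of this form is preserved by mixtures, reciprocals, products and normalization. So $\|\rho_i-1\|_h\lesssim\delta\log n$. The density $g\bar\rho_i$ of $X_i$ given $(\vartheta,X_1,\dotsc,X_{i-1})$ is a mixture of such densities. Hence $\rho=n^{-1}\sum_i\bar\rho_i$ satisfies $\|\rho-1\|_h\lesssim\delta\log n$.

Under $\mathbb P'$, the variables $\Delta(X_i)\psi_\mu(X_i)-\ip{\bar\rho_i\Delta}{\psi_\mu}_g$ are martingale differences for this filtration. They are bounded by $B=C\delta2^{L/2}$, and their conditional variances sum to at most $V=Cn\delta^2$. By Freedman's inequality \cite{F}, their sum exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/(2V+2Bx/3)\}$. Since $2^{L/2}\lambda_n\to0$, with $\mathbb P'$-probability at least $1-1/n$,
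\begin{align}\label{eq:mart}
\max_{\mu\in\Lambda}|\ip\Delta{\psi_\mu}_n-\ip{\rho\Delta}{\psi_\mu}_g|\lesssim\delta\lambda_n.
\end{align}

So, w.h.p.\ under $\mathbb P$, if $\vartheta\in\mathcal G$ then some $\rho$ with $\|\rho-1\|_h\lesssim\delta\log n$ satisfies \eqref{eq:mart}. Put $F=f-\rho\Delta$. Then $F-f_0=(1-\rho)\Delta$ has the stated bound, and (Q1) follows from \eqref{eq:mart} and Lemma \ref{lem:qm}.

For (Q2), let $v=f_T+w$ and $W=T\cup U$. Let $y$ be the value of $[f-v-F]_W$ for the measure $g$. By \eqref{eq:bessel} and (Q1), $\|v\|_2\lesssim y+\lambda_n\sqrt{|W|}$. By \eqref{eq:mart} and Lemma \ref{lem:design}, the value of $[f-v-f_0]_W$ for $P_n$ is at most
\[
y+C\delta\lambda_n\sqrt{|W|}+\delta_n\|v\|_2\leq2y+o(1)\lambda_n\big(\sqrt{|T|}+\sqrt{|U|}\big).
\]
Insert this in (Q2) of Lemma \ref{lem:qm} and absorb the term in $|T|$.
\end{proof}

\subsection{Proof of results in Section \ref{sec:neg}}
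\begin{proof}[Proof of Theorem \ref{th:neg}]
Let $Q$ be the constant of Lemma \ref{lem:qm} for $c_0=1/2$, and put $K=2Q+3$. For (a), take $\delta=(\log n)^{-b'}$ with $\max\{b,(d-1)/2\}<b'<d-1$. For (b), take $\delta=2^{-J_d/(16d)}$. Put $t=\lfloor|J|+2\log_2\delta\rfloor$ and $m=\lceil5d\log_2\log n\rceil$. By \eqref{eq:J}, $\lambda_n2^{t/2}\asymp\delta\epsilon_n$.

\emph{A stack of thin wavelets.} Consider the levels $j$ with $|j|=t$ such that, for each $l<d$, $j_l$ is a multiple of $m$ in $[J_l+J_d/(4d),J_l+J_d/(2d)]$. They satisfy $J_d/2\leq j_d\leq7J_d/8$. Their number is $N\asymp(\log n/m)^{d-1}$, so that $(\delta+\delta_n)\sqrt N\to0$.

Fix an open cube $O\subset(0,1)^{d-1}$. In each coordinate, distinct values of $j_l$ differ by at least $m$, and $m\to\infty$. The mother wavelet is bounded away from zero on some interval. By choosing nested intervals, we find a point $x^0$ in the middle half of $O\times[0,1]$ and, for each of the $N$ levels, one index $\mu$ with $|\psi_\mu(x^0)|\gtrsim2^{t/2}$. Let $U$ be the set of these indices, and put
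\[
v=K\lambda_n\sum_{\mu\in U}\operatorname{sgn}(\psi_\mu(x^0))\psi_\mu.
\]
Let $\bar v$ be $v$ clipped at $\pm K\lambda_n\max_{\mu\in U}\|\psi_\mu\|_\infty$, so that $\|\bar v\|_\infty\lesssim\delta\epsilon_n$. The two functions differ only where two supports overlap, and each overlap has volume $O(2^{-t-m})$. Hence
\[
\|v-\bar v\|_2^2\lesssim N^42^{-m}\lambda_n^2=o(\lambda_n^2).
\]

\emph{The truth and the density.} Let $\phi$ be smooth, equal to $1$ on $[-1,1]$ and zero outside $[-2,2]$. For a small constant $\kappa>0$, put
\[
f_0(x)=\kappa\epsilon_n\cos(2^{J_d}x_d)\prod_{l<d}\phi(2^{J_l}(x_l-x_l^0)),\qquad h(x)=\frac{2\bar v(x)\cos(2^{J_d}x_d)}{\kappa\epsilon_n}.
\]
For large $n$, the functions $f_0$, $v$ and $h$ vanish outside $O\times[0,1]$. By \eqref{eq:wav}, $2^{|j|/2}|\theta^0_{jk}|\lesssim\kappa\epsilon_n\min(1,2^{\eta(J_l-j_l)})$ for each $l$. So $f_0\in\mathcal B^\alpha(R)$ if $\kappa$ is small.

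We have $\|h\|_\infty\lesssim\delta$ and $|h(x)-h(y)|\lesssim\min(\delta,n^2\|x-y\|_\infty)$. Therefore $h$ tends to zero in the norm of $\mathcal L_0^b$ in case (a), and in a H\"older norm of small fixed exponent in case (b). Take disjoint cubes $O_i$, $i\geq1$, and increasing $n_i$ so large that the corresponding $h_i$ have norm at most $2^{-i-2}$. Define $g=(1+\sum_ih_i)/Z$, where $Z\in[3/4,5/4]$ normalizes. This density has the required properties. From now on $n=n_i$, so that $Zg=1+h$ on $O_i\times[0,1]$.

\emph{The data cannot separate $f_0$ from $v$.} Write $\zeta(x)=\cos(2^{J_d+1}x_d)$. The product of the cutoffs $\phi$ equals $1$ on the support of $v$, so $hf_0=\bar v(1+\zeta)$. Consequently,
\begin{align}\label{eq:four}
Zg(f_0-v)=f_0+(\bar v-v)(1+\zeta)+v\zeta-hv.
\end{align}
In one variable, (W1) and one integration by parts give
\begin{align*}
|\ip{\cos(2^{J_d}\cdot)}{\psi_{jk}}|&\lesssim2^{-j/2}\min(1,2^{j-J_d})\leq2^{-J_d/2},\\
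|\ip{\zeta\psi_{jk}}{\psi_{j'k'}}|&\lesssim2^{-|j-j'|/2}\min(1,2^{\max(j,j')-J_d})\leq2^{-(J_d-j)/2}\qquad(j\leq J_d).
\end{align*}
Together with $\|\phi(2^{J_l}\cdot)\|_2\lesssim2^{-J_l/2}$, the first line shows that every coefficient of $f_0$ is at most $C\kappa\lambda_n$. The second shows that those of $v\zeta$ are $O(N2^{-J_d/16}\lambda_n)=o(\lambda_n)$. The other two terms of \eqref{eq:four} have $L_2$-norm $o(\lambda_n)$, because $\delta\sqrt N\to0$.

Since $\|f_0-v\|_\infty\to0$, Bernstein's inequality shows that w.h.p.\ $\ip{f_0-v}{\psi_\mu}_n$ and $\ip{f_0-v}{\psi_\mu}_g$ differ by $o(\lambda_n)$, uniformly on $\Lambda$. For small $\kappa$ we obtain, w.h.p.,
\begin{align}\label{eq:confuse}
\max_{\mu\in\Lambda}|\ip{f_0-v}{\psi_\mu}_n|\leq\lambda_n/(2Q),\qquad\max_\mu|\theta_\mu^0|\leq\lambda_n/2.
\end{align}

\emph{The posterior selects the stack.} We work on the event of Lemma \ref{lem:qm}. Put $T=S(f)\setminus(U\cup\Lambda_0)$. Apply (Q2) with the sets $T$ and $U\cup\Lambda_0$, and with $w=f_{U\cup\Lambda_0}-v$. By \eqref{eq:confuse}, this gives $|T|\lesssim N$. By (Q1), $|\ip{f-v}{\psi_\mu}_n|\leq(Q+1)\lambda_n$ for all $\mu$. Hence $\|f-v\|_2\lesssim\lambda_n\sqrt N$ by \eqref{eq:bessel}.

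Functions in $V_U$ vanish outside $O_i\times[0,1]$. So for $v'\in V_U$ and $v''\in V_\Lambda$, Lemma \ref{lem:design} gives
\begin{align}\label{eq:local}
|\ip{v'}{v''}_n-Z^{-1}\ip{v'}{v''}|\lesssim(\delta+\delta_n)\|v'\|_2\|v''\|_2.
\end{align}
Take $v'=\psi_\mu$ with $\mu\in U$, and $v''=f-v$. We get $|\theta_\mu-\ip v{\psi_\mu}|\leq2(Q+1)\lambda_n$. By the choice of $K$,
\begin{align}\label{eq:sign}
\theta_\mu\operatorname{sgn}(\psi_\mu(x^0))\geq\lambda_n\qquad(\mu\in U).
\end{align}

For (b), combine \eqref{eq:sign}, \eqref{eq:confuse} and \eqref{eq:wav} for one $\mu=(j,k)\in U$:
\[
\|D^r\Delta\|_\infty\gtrsim2^{r\cdot j+t/2}\lambda_n\gtrsim2^{J_d/(4d)}\delta\,\epsilon_{n,r}\geq n^c\epsilon_{n,r}.
\]

For (a), \eqref{eq:local} also gives $[f_U-v]_{T\cup\Lambda_0}=o(\lambda_n)$. Apply (Q2) again, with the sets $T$ and $\Lambda_0$ and with $w=f_{\Lambda_0}$. By \eqref{eq:confuse}, we now get $|T|=O(1)$. By \eqref{eq:wav}, each single term of $f$ satisfies $\|\theta_\mu\psi_\mu\|_\infty\lesssim\|f\|_\infty$. Hence, by \eqref{eq:sign},
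\[
N\delta\epsilon_n\lesssim f_U(x^0)\lesssim(1+|T|+|\Lambda_0|)\|f\|_\infty\lesssim\|f\|_\infty.
\]
Finally, $\|f_0\|_\infty\lesssim\epsilon_n$, and $N\delta$ exceeds a positive power of $\log n$ because $b'<d-1$.
\end{proof}

\section{Technical lemmas}\label{sec:tech}
The first two lemmas concern the design and the approximation of $f_0$.

\begin{lemma}\label{lem:design}
Under Assumption \ref{as}, w.h.p.\ $\|v\|_n\asymp\|v\|_2$ on $V_\Lambda$, and $P_n(\operatorname{supp}\psi_{jk})\lesssim2^{-|j|}$ on $\Lambda$. For $d=1$, w.h.p.\ $P_n(I)\lesssim|I|+2^{-L}$ for all intervals $I$. In case (i), w.h.p.
\[
|\ip vw_n-\ip vw_g|\leq\delta_n\|v\|_2\|w\|_2\qquad(v,w\in V_\Lambda).
\]
\end{lemma}
\begin{proof}
In case (i), $n2^{-L}\gg\log n$. The bounds on $P_n$ follow from the Chernoff bound, applied to the supports and, for $d=1$, to the dyadic intervals of length $2^{-L}$.

We use the matrix Chernoff bound \cite[Theorem 1.1]{T}. If independent positive semidefinite matrices of size $m$ have norm at most $B$, and their expectations sum to the identity, then their sum is within $t\leq1$ of the identity except with probability $2me^{-t^2/(3B)}$. Apply this to the summands of the empirical Gram matrix, normalized by the population one. Here $B\lesssim n^{-1}\sup_x\sum_\mu\psi_\mu(x)^2\lesssim\delta_n^3L^{d-1}$. Taking $t=c_0\delta_n$ gives the last assertion, and hence the first.

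In case (ii), the bounds on $P_n$ are immediate. Partition $[0,1]$ into intervals of equal length $\ell$ between $(\log n)^2/n$ and $2(\log n)^2/n$. Let $\bar v$ be the step function of the averages of $v$. Then $\|\bar v\|_n\asymp\|\bar v\|_2$. On each interval $I$ we have $|v-\bar v|\leq\sqrt\ell\|v'\|_{L_2(I)}$. Thus $\|v-\bar v\|_n+\|v-\bar v\|_2\lesssim\ell\|v'\|_2\lesssim\ell2^L\|v\|_2=o(\|v\|_2)$.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $\alpha\in\mathbb A_r(\varsigma)$, $f_0\in\mathcal B^\alpha(R)$ and $f_*=(f_0)_\Lambda$. For all $s\leq r$, $D^sf_0$ is continuous, $\|D^s(f_0-f_*)\|_\infty\leq n^{-c}\epsilon_{n,s}$, and $\mathcal R_s\lesssim\epsilon_{n,s}$.
\end{lemma}
\begin{proof}
Put $\varrho=\sum_ls_l/\alpha_l\leq1-\varsigma$. We have $s\cdot j\leq\varrho\max_l\alpha_lj_l$ and $\max_l\alpha_lj_l\geq|j|\alpha^*/d$. By \eqref{eq:wav}, the differentiated series converges uniformly, and its tail is at most
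\[
C\sum_{|j|>L}2^{-(1-\varrho)|j|\alpha^*/d}=n^{-(1-\varrho)\alpha^*/d+o(1)}\leq n^{-c}\epsilon_{n,s}.
\]
The term $j=0$ of $\mathcal R_s$ is $\lambda_n\leq\epsilon_{n,s}$. For $j\neq0$, put $t=\max_l\alpha_l(j_l-J_l)$ and $v_l=t/\alpha_l-(j_l-J_l)\geq0$. By \eqref{eq:J}, the $j$th term is at most
\[
C\epsilon_{n,s}2^{\varrho t}\min\big\{2^{td/(2\alpha^*)-|v|/2},\,2^{-t}\big\}.
\]
For $t\leq0$, use the first entry of the minimum. For $t>0$, use a geometric mean with a small weight on the first entry. In both cases we obtain $C\epsilon_{n,s}2^{-c(|t|+|v|)}\leq C\epsilon_{n,s}2^{-c'\|j-J\|_\infty}$, which is summable over $j$.
\end{proof}

The remaining lemmas are deterministic. Their constants depend on $Q$ and on the constants in the hypotheses, but not on $\lambda\geq0$ or on the size of the system.

\begin{lemma}\label{lem:l2}
If $f$ is a quasi-minimizer for $(\nu,F)$ and $f_*\in V_\Gamma$, then
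\[
\|f-f_*\|_2\lesssim B:=\Big(\sum_\mu\tau_\mu^2\Big)^{1/2}+\|F-f_*\|_\nu.
\]
\end{lemma}
\begin{proof}
Let $U=\Gamma_0\cup\{\mu:|\theta^*_\mu|>\lambda\}$, $T=S(f)\setminus U$ and $f_\circ=(f_*)_U$. Then $\lambda\sqrt{|U|}\leq B$ and $\|f_*-f_\circ\|_2\leq B$. Condition (Q2) with $w=f_U-f_\circ$ gives $\lambda\sqrt{|T|}\lesssim B$. Since $f-f_\circ\in V_{T\cup U}$, \eqref{eq:bessel} and (Q1) give $\|f-f_\circ\|_2\lesssim\lambda\sqrt{|T|+|U|}+\|F-f_\circ\|_\nu\lesssim B$.
\end{proof}

\begin{lemma}\label{lem:uni}
Let $\Gamma$ index the univariate wavelets of levels at most $L'$, and let $\Gamma_0$ be contained in level $0$. Assume that $\nu(I)\lesssim|I|+2^{-L'}$ for all intervals. Let $f$ be a quasi-minimizer for $(\nu,F)$, with $F$ bounded. Put $E_m=\inf_{v\in\mathcal V_m}\|F-v\|_\infty$. Let $m$ be the least integer in $[0,L']$ with $E_m\leq\lambda2^{m/2}$, or $m=L'$ if there is none. Then, for a constant $m_0$,
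\begin{align}\label{eq:uni1}
f\in\mathcal V_{m+m_0},\qquad\|f-F\|_\infty\lesssim\lambda2^{m/2}+E_m.
\end{align}
Moreover, for every $f_*\in V_\Gamma$,
\begin{align}\label{eq:uni2}
\|f-f_*\|_\infty\lesssim\sum_j2^{j/2}\tau_j+\|F-f_*\|_\infty.
\end{align}
\end{lemma}
\begin{proof}
Put $\bar\lambda=\max(\lambda,2^{-m/2}E_m)$, so that $\bar\lambda=\lambda$ if $m<L'$. If $\bar\lambda=0$, then (Q1) gives $f=F$ and \eqref{eq:uni1} holds. Assume $\bar\lambda>0$. Let $F_m\in\mathcal V_m$ attain $E_m$, and put $u=f-F_m$.

We expand $u$ in \emph{atoms}. These are the functions $\varphi_{mk}$, together with the \emph{fine} atoms $\psi_{jk}$ with $j>m$ and $(j,k)\in S(f)$. Fine atoms exist only if $m<L'$. The wavelet coefficients of $\varphi_{mk}$ have absolute sum $O(\sum_{j\leq m}2^{(j-m)/2})=O(1)$. So (Q1) implies
\begin{align}\label{eq:atom}
|\ip ue_\nu|\lesssim\bar\lambda\qquad\text{for every atom }e.
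\end{align}

\emph{Step 1: local energy.} Choose $\ell\asymp2^{-m}$ such that supports of level $j\geq m$ have length at most $2^{m-j}\ell$. Fix $x\in[0,1]$ and put $I_i=[x-i\ell,x+i\ell]$. Let $\mathcal A_i$ be the set of atoms whose support meets $I_i$. Let $T_i$ index the fine ones, and let $u_i$ be the part of $u$ carried by $\mathcal A_i$. Define
\[
\mathcal E_i=\|u_i\|_2^2+\lambda^2|T_i|,\qquad b_i^2=\mathcal E_{i+1}-\mathcal E_{i-1}\quad(i\geq1).
\]
Atoms in $\mathcal A_i$ are supported in $I_{i+1}$. Hence $\ip{u-u_i}e_\nu=\ip{u_{i+1}-u_i}e_\nu$ for $e\in\mathcal A_i$, while $\ip{u_i}e_\nu=\ip{u_i-u_{i-1}}e_\nu$ for atoms $e\notin\mathcal A_i$. There are $O(i)$ scaling functions in $\mathcal A_i$. With \eqref{eq:bessel} and \eqref{eq:atom}, we obtain
\begin{gather}
[u-u_i]_{T_i}\lesssim b_i,\qquad\Big(\sum_k\ip{u_i}{\varphi_{mk}}_\nu^2\Big)^{1/2}\lesssim\bar\lambda\sqrt i+b_i,\label{eq:e1}\\
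\|u_i\|_2\lesssim\bar\lambda\sqrt{i+|T_i|}+b_i.\label{eq:e2}
\end{gather}

Suppose that $T_i\neq\emptyset$, so that $\bar\lambda=\lambda$. Write $u_i=f_{T_i}+w_0$, where $w_0\in\mathcal V_m$ is supported in $I_{i+1}$. For an integer $t\geq1$, put $q=\lceil\log_2i\rceil+t$. Let $U$ index the wavelets with level in $(m-q,m]$ whose support meets $I_{i+1}$, and put $w=(w_0)_U$. Then
\[
|U|\lesssim\sum_{v=0}^{q-1}(1+i2^{-v})\lesssim i+t.
\]
The function $w_0-w$ is the projection of $w_0$ on $\mathcal V_{m-q}$, or zero if $q>m$. Therefore
\[
\|w_0-w\|_2\lesssim2^{(m-q)/2}\|w_0\|_1\lesssim2^{-t/2}\|u_i\|_2.
\]
We apply (Q2) to $(T_i,U,w)$. The residual is $(f-F-u_i)+(w_0-w)$. The wavelets of level at most $m$ and the $\varphi_{mk}$ are orthonormal bases of the same space. So (Q1) and \eqref{eq:e1} give $[f-F-u_i]_U\lesssim\lambda\sqrt{i+t}+b_i$. Also
\[
[f-F-u_i]_{T_i}\lesssim b_i+E_m\nu(I_{i+1})^{1/2}\lesssim b_i+\lambda\sqrt i.
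\]
Thus $\lambda\sqrt{|T_i|}\lesssim\lambda\sqrt{i+t}+b_i+2^{-t/2}\|u_i\|_2$. Insert \eqref{eq:e2} and take $t$ to be a large constant. This gives $\lambda\sqrt{|T_i|}\lesssim\lambda\sqrt i+b_i$.

Whether or not $T_i$ is empty, \eqref{eq:e2} now yields $\mathcal E_{i-1}\leq\mathcal E_i\leq C(\bar\lambda^2i+b_i^2)$. Adding $C\mathcal E_{i-1}$ to both sides, we get
\[
\mathcal E_{i-1}\leq\frac C{C+1}\mathcal E_{i+1}+\bar\lambda^2i.
\]
The sequence $\mathcal E_i$ is bounded, so iteration gives $\mathcal E_1\lesssim\bar\lambda^2$. As $x$ is arbitrary, all coefficients of $u$ are $O(\bar\lambda)$. Moreover, for a constant $N_0$, at most $N_0$ fine atoms meet any interval $[x-\ell,x+\ell]$.

\emph{Step 2: a gap in the levels.} Take a new integer $t$ with $2^t\geq N_0+1$. Join two fine atoms if their supports meet and their levels differ by at most $t$. Suppose that a fine atom has level above $m+(N_0+1)t$, and let $T$ be its connected component.

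A connected set of at most $N_0+1$ atoms containing this one has all levels above $m+t$. Its supports then lie in one interval $[x-\ell,x+\ell]$. By Step 1, it follows that $|T|\leq N_0$ and that all levels in $T$ exceed $m+t$.

Let $\mu\in T$. The function $f-f_T-F$ is the sum of a function bounded by $C\lambda2^{m/2}$ and of the fine terms outside $T$. At most $N_0$ of these terms meet the support of $\psi_\mu$, and their levels differ from that of $\mu$ by more than $t$. Since $|\ip{\psi_{jk}}{\psi_{j'k'}}_\nu|\lesssim2^{-|j-j'|/2}$, we get
\[
|\ip{f-f_T-F}{\psi_\mu}_\nu|\lesssim\lambda2^{-t/2}.
\]
For a large constant $t$, this contradicts (Q2) with $U=\emptyset$. So $f\in\mathcal V_{m+m_0}$ with $m_0=(N_0+1)t$. Then $\|u\|_\infty\lesssim\bar\lambda2^{m/2}$, which proves \eqref{eq:uni1}.

\emph{Step 3: proof of \eqref{eq:uni2}.} Let $B$ be its right side. If $\tau_j=\lambda$ for some $j$, let $m_*$ be the largest such $j$. Then
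\begin{align}\label{eq:mstar}
\lambda2^{m_*/2}+E_{m_*}\lesssim B.
\end{align}
If there is no such $j$, then $\Gamma_0=\emptyset$ and $\|f_*\|_\infty+\|F\|_\infty\lesssim B$. In that case there is nothing to prove if $f=0$. If $f\neq0$, (Q2) with $T=S(f)$ and $U=\emptyset$ gives $\lambda\lesssim B$, so \eqref{eq:mstar} holds with $m_*=0$.

If $m<m_*$, then $E_m\leq\lambda2^{m/2}\leq\lambda2^{m_*/2}$. If $m>m_*$, then $\lambda2^{(m-1)/2}<E_{m-1}\leq E_{m_*}$ and $E_m\leq E_{m_*}$. In all cases $\lambda2^{m/2}+E_m\lesssim B$, and \eqref{eq:uni1} concludes the proof.
\end{proof}

To pass to several variables, fix $A\subset\{1,\dotsc,d\}$. For an index $a=(j,k)$ in the coordinates $A$, put
\[
u_a=\int u\,\psi_a\,dx_A,\qquad g_{aa'}=\int g\,\psi_a\psi_{a'}\,dx_A.
\]
These are functions of the remaining variables, or numbers if none remain. Products such as $r\cdot j$ are then taken over $A$.

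\begin{lemma}\label{lem:gram}
Let $g\in\mathcal L_r^b(H)$ with all $r_l<\eta$. For $a=(j,k)\neq a'=(j',k')$,
\[
\|g_{aa'}\|_\infty\lesssim2^{-\|j-j'\|_1/2}\min\Big\{2^{-r\cdot(j-j')}(1+\|j-j'\|_\infty)^{-b},\ \big(1+\min_{l\in A}j'_l\big)^{-b}\Big\}.
\]
\end{lemma}
\begin{proof}
By (W1), $\int|\psi_a\psi_{a'}|\lesssim2^{-\|j-j'\|_1/2}$. For the second bound, choose $l$ with $a_l\neq a_l'$. By orthogonality in $x_l$, we may subtract from $g$ its value with $x_l$ frozen at a point of the support of $\psi_{a'_l}$. The difference is $O((1+j_l')^{-b})$ on that support.

For the first bound, integrate by parts $r_l$ times in each direction with $j_l>j_l'$, moving the derivatives onto $g\psi_{a'}$. By (W2) there are no boundary terms. The $r_l$th primitive of $\psi_{j_lk_l}$ has the same support, has mean zero, and is $O(2^{j_l(1/2-r_l)})$. This gains the factor $2^{-\sum_lr_l(j_l-j_l')_+}\leq2^{-r\cdot(j-j')}$.

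If $v=\|j-j'\|_\infty\geq1$, take a direction that attains it. In this direction the factor of finer level has mean zero. On its support, the rest of the integrand oscillates by at most $C\{(1+v)^{-b}+2^{-v}\}$ times its bound. Subtracting a constant gives the last factor.
\end{proof}

\begin{lemma}\label{lem:multi}
Let $d\geq2$, $c_0\leq g\leq1/c_0$ and $g\in\mathcal L_r^b(H)$, with all $r_l<\eta$. Assume that $b>d$, or that $r=0$ and $b>d-1$. If $f\in V_\Lambda$ is a quasi-minimizer for $(g,F)$ with any $\lambda\geq0$, then for every $f_*\in V_\Lambda$,
\[
\|D^r(f-f_*)\|_\infty\lesssim B:=\mathcal R_r+L^d\max_{s\leq r}\|D^s(F-f_*)\|_\infty.
\]
\end{lemma}
\begin{proof}
Put $u=f-f_*$. For $A\subset\{1,\dotsc,d\}$ and $q\in\{2,\infty\}$, define
\[
y_j=2^{r\cdot j+|j|/2}\max_k\|u_{(j,k)}\|_q\quad(j\in\mathbb N_0^A),\qquad\|u\|_{A,q}=\sum_jy_j.
\]
This is a finite sum, and $\|u\|_{\emptyset,2}=\|u\|_2$.

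\emph{Step 1: restriction to fibres.} Fix $a=(j,k)$. Consider the indices of $\Lambda$ whose $A$-part is $a$, with $\Gamma_0$ given by those in $\Lambda_0$. Note that $c_0\leq g_{aa}\leq1/c_0$. Put $F^a=f_a-(g(f-F))_a/g_{aa}$. For functions $v,\psi$ of the remaining variables,
\[
\ip{f-\psi_a\otimes v-F}{\psi_a\otimes\psi}_g=\ip{f_a-v-F^a}\psi_{g_{aa}}.
\]
So $f_a$ is a quasi-minimizer for $(g_{aa},F^a)$, with the same $Q$ and $\lambda$. Furthermore,
\[
F^a-(f_*)_a=\frac{(g(F-f_*))_a-e_a}{g_{aa}},\qquad e_a=\sum_{a'\neq a}g_{aa'}u_{a'}.
\]
We use Lemma \ref{lem:l2} when $q=2$, and \eqref{eq:uni2} when $q=\infty$ and $A=\{1,\dotsc,d-1\}$. In both cases, with $i$ ranging over the levels in the remaining coordinates,
\[
\|u_a\|_q\lesssim\sum_i2^{|i|/2}\tau_{(j,i)}+\|(g(F-f_*))_a\|_\infty+\|e_a\|_q.
\]
Multiply by $2^{r\cdot j+|j|/2}$, maximize over $k$ and sum over $j$. The first term contributes at most $\mathcal R_r$. The second contributes $O(B)$, by \eqref{eq:wav} in the variables $x_A$, since there are $O(L^d)$ levels. Thus
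\begin{align}\label{eq:fibre}
\|u\|_{A,q}\lesssim B+\sum_j2^{r\cdot j+|j|/2}\max_k\|e_{(j,k)}\|_q.
\end{align}

\emph{Step 2: interaction between fibres.} The support of $\psi_a$ meets $O(2^{\sum_l(j'_l-j_l)_+})$ supports of level $j'$. By Lemma \ref{lem:gram}, the last sum in \eqref{eq:fibre} is at most $C\sum_{j'}\Omega(\min_lj'_l)\,y_{j'}$, where
\[
\Omega(t)=\sum_{v\in\mathbb Z^A}\min\big\{(1+\|v\|_\infty)^{-b},\ 2^{r\cdot v}(1+t)^{-b}\big\}.
\]
If $|A|<b$, then $\Omega$ is bounded, and $\Omega(t)\to0$ as $t\to\infty$ by dominated convergence. For a large constant $K$, the terms with $\min_lj_l'>K$ can therefore be absorbed on the left of \eqref{eq:fibre}. This leaves
\begin{align}\label{eq:low}
\|u\|_{A,q}\lesssim B+\sum_{l\in A}\ \sum_{j:\,j_l\leq K}y_j.
\end{align}

\emph{Step 3: induction.} Let $q=2$, and let $a_{-l}$ be $a$ with its $l$th component removed. Bessel's inequality gives $\|u_a\|_2\leq\|u_{a_{-l}}\|_2$. Hence the inner sum in \eqref{eq:low} is $O(\|u\|_{A\setminus\{l\},2})$. Starting from $A=\emptyset$, induction yields
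\begin{align}\label{eq:ind}
\|u\|_{A,2}\lesssim B\qquad\text{whenever }|A|<b.
\end{align}
If $b>d$, take $A=\{1,\dotsc,d\}$. By \eqref{eq:wav}, $\|D^ru\|_\infty\lesssim\|u\|_{A,2}\lesssim B$.

If $r=0$ and $b>d-1$, use \eqref{eq:low} with $A=\{1,\dotsc,d-1\}$ and $q=\infty$. We have
\[
\|u_a\|_\infty\lesssim\sum_{j_d}2^{j_d/2}\max_{k_d}|\ip u{\psi_\mu}|,\qquad\mu=(a,(j_d,k_d)),
\]
and $|\ip u{\psi_\mu}|\leq\|u_{\mu_{-l}}\|_2$. So the inner sum in \eqref{eq:low} is $O(\|u\|_{\{1,\dotsc,d\}\setminus\{l\},2})$. This is $O(B)$ by \eqref{eq:ind}, because $d-1<b$. Finally, $\|u\|_\infty\lesssim\|u\|_{A,\infty}$ by \eqref{eq:wav}.
\end{proof}

\end{document}
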